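\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_\gamma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Mutual information via ordinary thermodynamics:\\
Three criteria for a temperature-independent Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermodynamic representations of mutual information have relied on
temperature-dependent energies and on a modified second law. We determine,
for every channel with finite alphabets, whether hidden degrees of freedom
with a temperature-independent Hamiltonian can replace both. Three criteria
are proved: (a) a necessary and sufficient inequality on loops of complex
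temperature, (b) a variational bound on the heat that the hidden system must
store, together with a converse, and (c) an explicit test on complex zeros
and poles. The first criterion characterizes the quotients of completely
monotone functions. Both outcomes occur. Channels with elementary noise laws
obey ordinary thermodynamics, whereas an arbitrarily small analytic
perturbation of the binary symmetric channel can exclude every such
Hamiltonian.
\end{abstract}

\section{Introduction}

A noisy channel turns an input symbol $X$, drawn with probability $P(X)$,
into an output symbol $Y$, drawn with probability $P(Y|X)$. The part of the
input that survives is measured by the mutual information \cite{Cover},
\begin{equation}
I(X;Y)=H(X)+H(Y)-H(X,Y),
\end{equation}
where $H$ is the Shannon entropy in nats. Channels come in families indexed
by a noise level. If that level is treated as a temperature $T=1/\beta$, one
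may hope to obtain $I(X;Y)$ by calorimetry.

Shental and Kanter \cite{SK} and Kanter et al.\ \cite{KSEY} carried this out
with an energy $\En$ that depends on $T$, at the price of the modified law
\begin{equation}\label{modified}
dQ=T\,dS+\left\langle \frac{d\En}{dT}\right\rangle dT .
\end{equation}
Peleg, Efraim, Shental and Kanter \cite{PESK} then compared three choices,
\begin{equation}\label{three}
e^{-\beta\En}=P(X,Y),\qquad e^{-\beta\En}=P(Y|X),\qquad
e^{-\beta\En}=P(X|Y).
\end{equation}
Each choice led to a modified law, and they concluded that the usual physical
framework has to be extended. In their systems the symbols are the only
coordinates. They also suggested, with the example of a spring, that the
dependence on $T$ comes from coarse-graining.

It is classical that coarse-graining produces temperature-dependent energies
\cite{Kirkwood,EL,TH}, and particular channels have been matched with
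ordinary Hamiltonians \cite{Merhav}. Two converse questions are the subject of
this paper. Which channels are coarse-grainings of an ordinary system, so that
the extension can be avoided? When it can be avoided, how much heat must the
hidden coordinates store?

The first question asks which functions are quotients of Laplace transforms
of positive measures on a half-line. The closest results that we know are the
following. A polynomial that is positive on $[0,\infty)$ is a quotient of
polynomials with nonnegative coefficients \cite{Poincare}; see \cite{MS} for
extensions, including power series. Katkova and Vishnyakova \cite{KV1} proved
a continuous analogue for signed densities that are nonnegative near both
ends of the half-line, and Fritz \cite{Fritz} proved related convolution
results for compactly supported measures. Zero sets of entire Laplace
transforms were described in \cite{KO} for measures on the whole line, and in
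\cite{KV2} for measures on a half-line when the zeros avoid an angle.
Bergweiler and Eremenko \cite{BE} described the limiting zero distributions of
polynomials with positive coefficients by an inequality between potentials.

We answer the first question with a necessary and sufficient condition. It
assumes no sign pattern, no bounded spectrum and no zero-free angle, and it
applies to all three energies (\ref{three}). We answer the second with lower
and upper bounds in terms of one variational quantity. Section~\ref{hidden}
sets up the problem and gives the mutual information under the unmodified
second law. The three criteria follow, and then their physical meaning.
Appendix~\ref{derivations} contains the proofs and
Appendix~\ref{applications} treats specific channels.

\section{Hidden degrees of freedom}\label{hidden}

Fix $\beta_0\ge0$. A \emph{partition function} on $(\beta_0,\infty)$ is an
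integral
\begin{equation}
Z(\beta)=\int e^{-\beta E}\,g(dE),
\end{equation}
finite for $\beta>\beta_0$, where the density of states $g$ is a nonzero
positive measure whose support is bounded below. By Bernstein's theorem these
are, up to shifts of $E$ and $\beta$, the nonzero completely monotone
functions. Sums and products of partition functions are partition functions.
The energy $U=-\partial_\beta\ln Z$ and the entropy $S=\ln Z+\beta U$ obey
the ordinary law $dQ=dU=T\,dS$.

Let $\En_a(\beta)$, $a=1,\dots,N-1$, be real energies for $\beta>\beta_0$.
Write $f_a=e^{-\beta\En_a}$ and $f_0=1$. We assume throughout that each
$\En_a$ is bounded below as $\beta\to\infty$. For (\ref{three}) the label is
$a=(x,y)$, pairs of identically zero probability are omitted, and
$\En_a\ge0$. We call the energies \emph{realizable} on $(\beta_0,\infty)$ if
there are partition functions with
\begin{equation}\label{realizable}
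f_a(\beta)=\frac{Z_a(\beta)}{Z_0(\beta)}\qquad(\beta>\beta_0).
\end{equation}
In words, $\En_a$ is the potential of mean force of a hidden system whose
density of states is $g_a$ when the label is $a$, and $g_0$ when it is
uncoupled.

This definition covers every classical Hamiltonian that is bounded below. It
also covers a quantum system read out by a measurement $\{M_a\}$, for which
$g_a(dE)=\operatorname{Tr}[M_a\Pi(dE)]$ with $\Pi$ the spectral measure.
Conversely, any $g_a$ is produced by one classical coordinate in a suitable
potential, namely the inverse of the distribution function of $g_a$. Nothing
is lost by using a half-line of $\beta$, because a realization on a window of
temperatures continues to all lower temperatures. If the input law does not
depend on $\beta$, the first two energies in (\ref{three}) are realizable
together, and the third is then realizable as well.

Suppose that $P(x,y)=Z_{xy}/Z$ is a realization. Put $Z_x=\sum_yZ_{xy}$ and
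$Z_y=\sum_xZ_{xy}$, the partition functions with one symbol held fixed. Then
\[
\ln\frac{P(x,y)}{P(x)P(y)}=\ln Z_{xy}-\ln Z_x-\ln Z_y+\ln Z .
\]
Each of $U_{XY}$, $U_X$, $U_Y$ has mean $U$ under the joint law at $\beta$,
whose expectation we denote by $\mathbb E_\beta$. Hence
\begin{equation}\label{mutual}
I(X;Y)=\mathbb E_\beta\{S_{XY}-S_X-S_Y+S\},
\end{equation}
and all four entropies obey $dQ=T\,dS$. If $\beta_0=0$ and the logarithm
above tends to zero as $\beta\to0$, which expresses independence at infinite
noise, then also
\begin{equation}\label{mutual2}
I(X;Y)=-\mathbb E_\beta\int_0^\beta\big[U_{XY}(b)-U_X(b)-U_Y(b)+U(b)\big]\,db .
\end{equation}
These identities are elementary. The difficulty is to decide when a
realization exists.

\section{1st criterion -- loops of complex temperature}

Let $z=\sigma+it$ be a complex inverse temperature and let
$\HH_\beta=\{\sigma>\beta\}$. When the $f_a$ continue meromorphically, define
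\begin{equation}\label{w}
w(z)=\max_{0\le a<N}\ \ln\frac{|f_a(z)|}{f_a(\sigma)}\ \in[0,\infty].
\end{equation}
This function vanishes on the real axis. It measures how much a Boltzmann
factor grows when the temperature becomes complex.

A \emph{loop} in $\HH_\beta$ is a map $\gamma$ that is holomorphic near the
closed unit disc, sends that disc into $\HH_\beta$, and has a real centre
$\gamma(0)$. We write
$\av{v}=\frac1{2\pi}\int_0^{2\pi}v(\gamma(e^{i\varphi}))\,d\varphi$.

\begin{theorem}\label{T1}
The energies are realizable on $(\beta_0,\infty)$ if and only if every $f_a$
continues meromorphically to $\HH_{\beta_0}$ and there is a convex function
$K$ on $(\beta_0,\infty)$, with slope bounded above, such that
\begin{equation}\label{loop}
\av{w}\le\av{K(\sigma)}-K(\gamma(0))
\end{equation}
for every loop in $\HH_{\beta_0}$.
\end{theorem}

Necessity holds with $K=\ln Z_0$ and follows from the triangle inequality.
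The substance of the theorem is the converse. Condition (\ref{loop}) involves
only the moduli $|f_a|$, yet it yields a single $Z_0$ for which all the
products $f_aZ_0$ have positive densities of states.

\section{2nd criterion -- the hidden heat}

The unknown function $K$ can be eliminated. For a loop $\gamma$ put
\[
\ell_\gamma(s)=\av{(\sigma-s)_+}-(\gamma(0)-s)_+ .
\]
Since $\av{\sigma}=\gamma(0)$, this function is nonnegative, continuous and
compactly supported, and for convex $K$
\begin{equation}\label{tanaka}
\av{K(\sigma)}-K(\gamma(0))=\int\ell_\gamma(s)\,K''(ds).
\end{equation}
Define
\begin{equation}\label{Lambda}
\Lambda(\beta)=\sup\Big\{\sum_ic_i\langle w\rangle_{\gamma_i}\ :\
c_i\ge0,\ \ \sum_ic_i\ell_{\gamma_i}(s)\le1\ \text{ for all }s\Big\},
\end{equation}
where the sums are finite and the $\gamma_i$ are loops in $\HH_\beta$. Set
$\Lambda(\beta)=\infty$ if some $f_a$ has no meromorphic continuation to
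$\HH_\beta$. The quantity $\Lambda$ is determined by the channel alone.

Given a realization, let $Q(\beta)=U_0(\beta)-U_0(\infty)$. This is the heat
absorbed by the system $Z_0$ on warming from absolute zero to $T=1/\beta$.
For the first energy in (\ref{three}) we have $Z_0=\sum Z_{xy}$, so it is the
heat absorbed by the whole system.

\begin{theorem}\label{T2}
(i) Every realization on $(\beta_0,\infty)$ satisfies
$Q(\beta)\ge\Lambda(\beta)$ for $\beta>\beta_0$.

(ii) If $\Lambda(\beta_0)<\infty$, the energies are realizable on
$(\beta_0,\infty)$. If also $\En_a\ge0$, there is a realization with
\begin{equation}\label{heat}
Q(\beta)\le C\left[N\Lambda(\beta_0)
+\frac{1+\beta\sum_a\En_a(\beta)}{\beta-\beta_0}\right]
\qquad(\beta>\beta_0),
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

Thus $\beta_*=\inf\{\beta:\Lambda(\beta)<\infty\}$ is an exact threshold. For
$\beta>\beta_*$ there is a realization on $(\beta,\infty)$, and for
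$\beta<\beta_*$ there is none.

\section{3rd criterion -- zeros and poles}

A meromorphic function is of \emph{bounded type} in a half-plane if it is a
quotient of two bounded holomorphic functions there. The \emph{near points}
are the zeros and poles $\xi+i\eta$ of the $f_a$ with $0<\eta<\xi/4$, counted
with multiplicity. A family of near points is \emph{separated} if the
intervals $[\xi-2\eta,\xi+2\eta]$, one for each distinct point, have bounded
overlap.

\begin{theorem}\label{T3}
(i) If every $f_a$ is of bounded type in $\HH_{\beta_0}$ and
$\sum1/\eta<\infty$ over the near points in $\HH_{\beta_0}$, the energies are
realizable on $(\beta_0,\infty)$.

(ii) If the energies are realizable on $(\beta_0,\infty)$ and
$\beta>\beta_0$, then every $f_a$ is of bounded type in $\HH_\beta$, and
$\sum1/\eta<\infty$ over every separated family of near points in
$\HH_\beta$.
\end{theorem}

When the near points are separated, the two parts give an explicit
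equivalence: the energies are realizable on $(\beta,\infty)$ for all
$\beta>\beta_0$ exactly when bounded type and $\sum1/\eta<\infty$ hold in all
these half-planes. Separation cannot be dropped from (ii); see
Appendix~\ref{strings}. Table~\ref{tab} compares the criteria.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|}
\hline
Criterion & Test & Conclusion\\ \hline
1st & loop inequality (\ref{loop}) & necessary and sufficient\\
2nd & $\Lambda<\infty$ & exact threshold $\beta_*$, bounds on the heat\\
3rd & bounded type, $\sum1/\eta<\infty$ & sufficient; exact for separated near points\\
\hline
\end{tabular}
\caption{Three tests for a temperature-independent Hamiltonian.}\label{tab}
\end{table}

\section{Physical origin of the modified second law}

In a realization, $\En_a=-T\ln(Z_a/Z_0)$ is a difference of free energies.
Therefore $d\En_a/dT=-(S_a-S_0)$, and the extra term of (\ref{modified})
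records the entropy of the hidden coordinates. It disappears when they are
included in the system, as in the usual theory of mean forces \cite{EL,TH}.

Realizations are never unique, since all the $Z_a$ may be multiplied by one
further partition function. This is the only freedom. Two realizations satisfy
$Z_aZ_0'=Z_a'Z_0$, so they have the same partition functions once each is
joined to an uncoupled spectator. Formula (\ref{mutual}) does not depend on
the choice.

The coarse-graining picture of the spring in \cite{PESK} can now be checked.
Restrict the spring to finitely many extensions, and let its spring constant
be analytic at $T=0$. For large $|z|$, each $f_a(z)$ is $e^{-c_az}$ times the
exponential of a bounded holomorphic function. Theorem~\ref{T3} then supplies
a microscopic Hamiltonian at all sufficiently low temperatures. For a general
temperature dependence the picture fails: Appendix~\ref{perturbed} gives
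analytic channels that no hidden system reproduces.

Our results concern exact realizations and finite alphabets. They place no
locality requirement on the hidden system, and we do not claim that the
constant in (\ref{heat}) is optimal.

\appendix

\section{Derivations of the three criteria}\label{derivations}

Multiplying all densities of states by $e^{-\beta_0E}$ translates $\beta_0$
to $0$. Unless stated otherwise we take $\beta_0=0$ and write $\HH=\HH_0$.
The letter $C$ denotes absolute constants, and the derivative of a convex
function means its right derivative. We use four published results.

\begin{itemize}
\item[(P)] \emph{Poletsky} \cite{Poletsky}. If $v:\HH\to[-\infty,\infty)$ is
upper semicontinuous, then $u(z)=\inf\av{v}$ is subharmonic or identically
$-\infty$, and $u\le v$. The infimum is over maps $\gamma$ holomorphic near
the closed unit disc, with values in $\HH$ and $\gamma(0)=z$.

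\item[(O)] \emph{Ohsawa} \cite{Ohsawa}, in dimension one. If $u$ is
subharmonic on $\HH$, $u(b)>-\infty$ and $r>0$, there is a holomorphic $F$ on
$\HH$ with $F(b)=e^{u(b)}$ and
\[
\int_\HH|F|^2e^{-2u}\big(1+|z-b|^2/r^2\big)^{-2}\,d\sigma\,dt\le Cr^2 .
\]

\item[(M)] \emph{Mazur and Orlicz} \cite{MO}. Let $p$ be a sublinear
functional on a real vector space. Let vectors $v_\iota$ and reals $r_\iota$
satisfy $\sum c_\iota r_\iota\le p(\sum c_\iota v_\iota)$ for all finite sums
with $c_\iota\ge0$. Then some linear functional $\lambda\le p$ has
$\lambda(v_\iota)\ge r_\iota$ for all $\iota$.

\item[(N)] \emph{Nevanlinna} \cite{RR}. If $f\not\equiv0$ is of bounded type
in $\HH$, then
\[
\ln|f(z)|=c\sigma+\int\frac{\sigma\,\mu(ds)}{\sigma^2+(t-s)^2}
+\sum_k\pm\ln\left|\frac{z+\bar z_k}{z-z_k}\right| .
\]
Here $\mu$ is a signed measure with $\int|\mu|(ds)/(1+s^2)<\infty$, and the
$z_k$ are the poles ($+$) and zeros ($-$), with
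$\sum\Re z_k/(1+|z_k|^2)<\infty$.
\end{itemize}

Constructing holomorphic multipliers from subharmonic envelopes and duality is
an established method; see Koosis \cite{Koosis} and Khabibullin
\cite{Khabibullin}. The additional task here is to make the inverse Laplace
transforms positive, uniformly down to zero temperature.

\subsection{Necessity in Theorems \ref{T1} and \ref{T2}}

Given a realization, $f_a=Z_a/Z_0$ is meromorphic in $\HH$. The function
$K=\ln Z_0$ is convex, and $K'(\infty)=-U_0(\infty)$ is finite. From
$|Z_a(z)|\le Z_a(\sigma)$ we get $w(z)\le K(\sigma)-\ln|Z_0(z)|$.
Subharmonicity gives $\av{\ln|Z_0|}\ge K(\gamma(0))$, and (\ref{loop})
follows. By (\ref{tanaka}), every sum in (\ref{Lambda}) is at most
$K''((\beta,\infty))=Q(\beta)$. This proves Theorem~\ref{T2}(i).

\subsection{Sufficiency in Theorem \ref{T1}}\label{suff}

We build $Z_0$ as a sum of packets, each responsible for one window of
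energies. Every packet has a positive main part and a small error.

\paragraph{Step 1: a subharmonic weight.}
Apply (P) to $K(\sigma)-w(z)$. By (\ref{loop}), the resulting subharmonic
function $u$ equals $K$ on the real axis. With $k_a=K+\ln f_a$, $0\le a<N$,
we have, away from the poles,
\begin{equation}\label{ridge}
u(z)+\ln|f_a(z)|\le k_a(\sigma),
\end{equation}
with equality on the axis. The left side is subharmonic near the axis, so
$k_a(\beta)\le\frac1{2\pi}\int k_a(\beta+r\cos\varphi)\,d\varphi$ for small
$r$. Hence $z\mapsto k_a(\sigma)$ is subharmonic, that is, $k_a$ is convex.
Since $\En_a$ is bounded below at large $\beta$, the limit $k_a'(\infty)$ is
finite. The positive measure
\[
m=\sum_{a=0}^{N-1}k_a''
\]
is therefore finite on $[b,\infty)$ for every $b>0$.

\paragraph{Step 2: a local scale.}
Let $\rho(\beta)$ be the largest $r\in(0,\beta/2]$ with
$r\,m((\beta-r,\beta+r))\le1$. If $r$ is admissible at $\beta$ and
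$|\beta'-\beta|<r$, then $r-|\beta'-\beta|$ is admissible at $\beta'$. So
$\rho$ is $1$-Lipschitz. By its definition,
\begin{equation}\label{flat}
0\le k_a(s)-k_a(\beta)-k_a'(\beta)(s-\beta)\le1
\qquad\text{for }|s-\beta|<\rho(\beta).
\end{equation}
We claim that
\begin{equation}\label{scale}
\int_b^\infty\frac{d\beta}{\rho(\beta)^2}\le\frac4b+50\,m([b/2,\infty)).
\end{equation}
The points with $\rho(\beta)=\beta/2$ contribute at most $4/b$. At any other
$\beta\ge b$, the interval
$J_\beta=[\beta-\rho(\beta),\beta+\rho(\beta)]\subset[b/2,\infty)$ has
$m(J_\beta)\ge1/\rho(\beta)$. In particular these radii are bounded below. Go
through the dyadic ranges of radii in increasing order. In each range select
a maximal disjoint family of the $J_\beta$ that avoids the intervals already
selected, and call all the selected centres $b_n$.

Every $J_\beta$ meets some $J_{b_n}$ with $\rho(b_n)<2\rho(\beta)$, and then
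$\rho(b_n)+|\beta-b_n|\le5\rho(\beta)$. Thus
$\rho(\beta)^{-2}\le25\sum_n(\rho(b_n)+|\beta-b_n|)^{-2}$. The integral of the
right side is at most $50\sum_n1/\rho(b_n)\le50\sum_nm(J_{b_n})$, which proves
(\ref{scale}).

\paragraph{Step 3: a grid.}
Let $0<\eps\le1/16$, to be fixed in Step 6. No constant $C$ in Steps 3--6
depends on $\eps$. Put $h=\eps\rho$ and $\theta(\beta)=\int_1^\beta ds/h(s)$.
Since $h(s)\le s$, the function $\theta$ maps $(0,\infty)$ onto $\mathbb R$.
Define $\beta_j$ by $\theta(\beta_j)=j$ for $j\in\mathbb Z$, and write
$h_j=h(\beta_j)$, $\rho_j=\rho(\beta_j)$. As $h$ is $\eps$-Lipschitz,
\begin{equation}\label{slow}
h(s)\le h(s')\,e^{\eps|\theta(s)-\theta(s')|}.
\end{equation}
By (\ref{scale}) there is a convex $L$ with $L''=h^{-2}$ and $L'(\infty)=0$.
Also $L'(0+)=-\infty$. For $i,j\in\mathbb Z$ set $n=|i-j|$,
$d=|\beta_i-\beta_j|/h_j$ and
\[
B=L(\beta_i)-L(\beta_j)-L'(\beta_j)(\beta_i-\beta_j)
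=\left|\int_{\beta_j}^{\beta_i}\frac{|\beta_i-s|}{h(s)^2}\,ds\right| .
\]
From $h(s)\le h_j+\eps|s-\beta_j|$ we obtain
\[
B\ge\int_0^d\frac{d-v}{(1+\eps v)^2}\,dv\ge8(d-16).
\]
The last inequality is trivial for $d\le16$, and for $d>16$ it follows by
keeping only $v\le16$. Next, (\ref{slow}) gives
$|\beta_i-s|/h(s)\ge1-e^{-|\theta(s)-i|}$. Integrating in $\theta$ gives
$B\ge n-1$. Averaging the two bounds,
\begin{equation}\label{B}
e^{-B+4d}\le Ce^{-n/2}.
\end{equation}

\paragraph{Step 4: local multipliers.}
Let $F_j$ be given by (O) with $b=\beta_j$ and $r=\rho_j$, and put
$\Phi_{j,a}=F_jf_a$. By (\ref{ridge}),
$|\Phi_{j,a}|\le|F_j|e^{-u}e^{k_a(\sigma)}$ almost everywhere. So
$\Phi_{j,a}$ is locally square integrable and has no poles.

Apply the mean value inequality to
$|\Phi_{j,a}(z')e^{-k_a'(\sigma)(z'-z)}|^2$ on the disc
$|z'-z|<\rho(\sigma)$. On this disc (\ref{flat}) holds and
$|z'-\beta_j|\le2|z-\beta_j|+\rho_j$. The estimate in (O) yields
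\begin{equation}\label{global}
|\Phi_{j,a}(z)|\le Ce^{k_a(\sigma)}\,\frac{\rho_j}{\rho(\sigma)}
\Big(1+\frac{|z-\beta_j|}{\rho_j}\Big)^2 .
\end{equation}
We compare $\Phi_{j,a}$ with
\[
A_{j,a}(z)=\exp\big[k_a(\beta_j)+k_a'(\beta_j)(z-\beta_j)\big],
\]
which satisfies $|A_{j,a}(z)|\le e^{k_a(\sigma)}$ by convexity. Write
$\zeta=(z-\beta_j)/h_j$, so that $|z-\beta_j|/\rho_j=\eps|\zeta|$.

On the disc $\eps|\zeta|\le1/2$, the ratio $\Phi_{j,a}/A_{j,a}$ is bounded by
$C$, by (\ref{flat}) and (\ref{global}). It equals $1$ at the centre, so by
the Schwarz lemma it differs from $1$ by at most $C\eps|\zeta|$. Outside that
disc we use (\ref{global}), together with $1\le2\eps|\zeta|$. In both cases
\begin{equation}\label{error}
|\Phi_{j,a}(z)-A_{j,a}(z)|\le C\eps\,e^{k_a(\sigma)}
\Big(1+\frac{h_j}{h(\sigma)}\Big)(1+|\zeta|)^2 .
\end{equation}

\paragraph{Step 5: packets.}
Fix a smooth function $\psi$ with $0\le\psi\le1$, equal to $1$ on $[-2,2]$ and
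supported in $[-4,4]$. Integration by parts shows that
$\Psi(\zeta)=\int\psi(v)e^{-\zeta v}dv$ satisfies
$|\Psi(\zeta)|\le Ce^{4|\Re\zeta|}(1+|\zeta|)^{-4}$. Define
\[
G_j(z)=e^{L(\beta_j)+L'(\beta_j)(z-\beta_j)}\,
\Psi\Big(\frac{z-\beta_j}{h_j}\Big).
\]
On the line $\sigma=\beta_i$, (\ref{B}) gives
\begin{equation}\label{G}
|G_j(z)|\le Ce^{L(\beta_i)}e^{-n/2}(1+|\zeta|)^{-4}.
\end{equation}
Set
\[
\kappa_a=L+k_a,\qquad E_{j,a}=-\kappa_a'(\beta_j),\qquad
M_{j,a}(E)=h_j\,e^{\kappa_a(\beta_j)+\beta_jE}.
\]
A change of variables shows that $G_jA_{j,a}$ is the Laplace transform of
\[
p_{j,a}(E)=M_{j,a}(E)\,\psi\big(h_j(E-E_{j,a})\big)\ge0 .
\]
For the remainder define
\[
q_{j,a}(E)=\frac1{2\pi}\int_{\mathbb R}
\big[G_j(\Phi_{j,a}-A_{j,a})\big](\sigma+it)\,e^{(\sigma+it)E}\,dt .
\]
The bracket is holomorphic and is $O(t^{-2})$ locally uniformly in $\sigma$,
so the integral does not depend on $\sigma>0$. Take $\sigma=\beta_i$ and use
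(\ref{error}) and (\ref{G}). Since $\int(1+|\zeta|)^{-2}dt\le2h_j$, and
$h_j(1+h_j/h_i)\le2h_ie^{n/8}$ by (\ref{slow}), we find
$|q_{j,a}|\le C\eps e^{-3n/8}M_{i,a}$. The same computation for $G_jA_{j,a}$
gives $p_{j,a}\le Ce^{-3n/8}M_{i,a}$. Summing over $j$, we obtain for every
$i$, $a$ and $E$
\begin{equation}\label{sums}
\sum_j|q_{j,a}(E)|\le C_1\eps\,M_{i,a}(E),\qquad
\sum_jp_{j,a}(E)\le C\,M_{i,a}(E),
\end{equation}
with an absolute constant $C_1$.

\paragraph{Step 6: positivity.}
Fix $\eps=\min\{1/16,1/(2C_1)\}$ and put
\[
g_a(E)=\Re\sum_j\big[p_{j,a}(E)+q_{j,a}(E)\big].
\]
By (\ref{slow}), $\beta_{j+1}-\beta_j\le e^\eps h_j<\rho_j$. Hence
\begin{equation}\label{gaps}
\frac{e^{-\eps}}{h_j}\le E_{j,a}-E_{j+1,a}
=\int_j^{j+1}\frac{d\theta}{h}+k_a''\big((\beta_j,\beta_{j+1}]\big)
\le\frac{e^\eps+\eps}{h_j}<\frac2{h_j}.
\end{equation}
As $j$ increases, $E_{j,a}$ decreases from $+\infty$ to the finite value
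$E_a^*=-\kappa_a'(\infty)$.

If $E>E_a^*$, choose $i$ with $E_{i+1,a}<E\le E_{i,a}$. Then
$p_{i,a}(E)=M_{i,a}(E)$ by (\ref{gaps}), and (\ref{sums}) gives
\begin{equation}\label{positive}
g_a(E)\ge\tfrac12M_{i,a}(E)>0 .
\end{equation}
If $E<E_a^*$, then $M_{i,a}(E)\to0$ as $i\to\infty$, because $h_i\le\beta_i$
and $\kappa_a(\beta_i)/\beta_i\to-E_a^*$. So $g_a(E)=0$ by (\ref{sums}). Thus
$g_a(E)\,dE$ is a nonzero positive measure with support bounded below.

Finally let $\beta>0$. Use (\ref{sums}) with one grid point on each side of
$\beta$. It follows that $e^{-\beta E}\sum_j(p_{j,a}+|q_{j,a}|)$ is
integrable over $E$. Fourier inversion and termwise integration give
\begin{equation}\label{final}
Z_a(\beta)=\int e^{-\beta E}g_a(E)\,dE
=f_a(\beta)\,\Re\sum_jG_j(\beta)F_j(\beta).
\end{equation}
The case $a=0$ identifies the last factor as $Z_0(\beta)$. This proves
(\ref{realizable}) and Theorem~\ref{T1}. \qed

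\subsection{Proof of Theorem \ref{T2}(ii)}

Write $\Lambda=\Lambda(0)<\infty$. Apply (M) on the space of continuous
functions on $(0,\infty)$ that vanish at both ends. Use the functional
$p(v)=\Lambda\sup v_+$, the vectors $\ell_\gamma$ and the reals $\av{w}$. The
hypothesis of (M) is the definition (\ref{Lambda}), after scaling. A linear
functional $\lambda\le p$ is positive and has norm at most $\Lambda$, so it
is a measure of mass at most $\Lambda$. Take $K''=\lambda$ and
$K'(\infty)=0$. Then $-\Lambda\le K'\le0$, and (\ref{loop}) holds by
(\ref{tanaka}). Theorem~\ref{T1} gives a realization.

We now estimate the heat of the realization built in Appendix~\ref{suff}. Its
ground energy is $U_0(\infty)=E_0^*=0$. Equations (\ref{error}), (\ref{G})
and (\ref{final}) give $Z_0(\beta_i)\le Ce^{\kappa_0(\beta_i)}$. Equations
(\ref{gaps}) and (\ref{positive}) give
$Z_0(\beta_i)\ge\frac12e^{-\eps}e^{\kappa_0(\beta_i)}$. So
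$|\ln Z_0-\kappa_0|\le C$ on the grid.

The interval $[\beta/2,\beta]$ contains two grid points at least $\beta/4$
apart. Comparing chords of the convex functions $\ln Z_0$ and $\kappa_0$, and
using (\ref{scale}) with $\eps$ now an absolute constant, we get
\[
Q(\beta)\le-\kappa_0'(\beta/2)+\frac C\beta
\le\Lambda+C\Big[m([\beta/4,\infty))+\frac1\beta\Big].
\]
If $\En_a\ge0$, then $k_a\le K$, so the convex function $k_a$ is
nonincreasing. Therefore
\[
k_a''([\beta/4,\infty))\le\frac{k_a(\beta/8)-k_a(\beta/4)}{\beta/8}
\le\frac{K(\beta/8)-k_a(\beta)}{\beta/8}
\le8\Lambda+\frac8\beta\ln\frac1{f_a(\beta)} .
\]
Summing over $a$ and undoing the translation by $\beta_0$ gives (\ref{heat}).
\qed

\subsection{Proof of Theorem \ref{T3}}

Say that a function $v\ge0$ on $\HH$ is \emph{controlled by} $V$ if
$\av{v}\le\int\ell_\gamma(s)V(s)\,ds$ for every loop. This property is
preserved under positive superposition.

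\begin{lemma}\label{L}
Let $p$ be superharmonic on $\HH$ and smooth on the real axis. Let $R\ge0$ be
a $C^2$ function that vanishes on the axis. Suppose that
$p(\sigma)-p(z)\le R(z)$ and $\Delta R(z)\le V(\sigma)$, with $V\ge0$
continuous. Then $|p(z)-p(\sigma)|$ is controlled by $|p''|+2V$.
\end{lemma}

\begin{proof}
We have $|p(z)-p(\sigma)|\le p(z)-p(\sigma)+2R(z)$. Superharmonicity and
(\ref{tanaka}) give $\av{p(z)-p(\sigma)}\le-\int\ell_\gamma\,p''$. If
$K_1''=V$, then $K_1(\sigma)-R(z)$ is subharmonic, so
$\av{R}\le\int\ell_\gamma V$.
\end{proof}

\paragraph{Part (i).}
Apply (N) to each $f_a$, and pair conjugate terms, using that $f_a$ is real
on the axis. There are no real zeros or poles. The term $c\sigma$ does not
contribute to $w$. So $w$ is at most a positive superposition of functions
$|p(z)-p(\sigma)|$, of the following two kinds.

\emph{Zeros and poles with $0<\eta<\xi/4$.} After the translation by
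$\beta_0$ these are still among the near points. Each contributes two terms
$p=-\ln|W|$, where $W(z)=(z-c)^2+\eta^2$ and $c=\pm\xi$. Since
$|W(z)|\le W(\sigma)+t^2$, we may take $R=\ln(1+t^2/W(\sigma))$. Direct
differentiation gives $|p''|\le2/W(\sigma)$ and $\Delta R\le6/W(\sigma)$. The
term is thus controlled by $14/W(\sigma)$, whose integral is at most
$14\pi/\eta$.

\emph{All other terms.} Here $p\ge0$ is either a pair of Poisson kernels at
$\pm is$, or a pair of Green functions at $\xi\pm i\eta$ with $\eta\ge\xi/4$.
Put $(D,\omega)=(|s|,1)$ in the first case and
$(D,\omega)=(|\xi+i\eta|,\xi)$ in the second. The function $p$ extends to the
plane, is even in $t$ and odd in $\sigma$, and is harmonic away from its
singularities. These lie at distance at least $(\sigma+D)/11$ from a real
point $\sigma\ge0$. On the disc of radius $(\sigma+D)/12$ about that point,
$|p|\le C\omega/(\sigma+D)$.

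Interior estimates bound the derivatives of order $k\le3$ by
$C\omega/(\sigma+D)^{k+1}$ on the disc of half that radius. As $p$ and
$\partial_t^2p$ vanish at $\sigma=0$, we obtain
\[
|p''(\sigma)|\le\frac{C\omega}{(\sigma+D)^3},\qquad
p(\sigma)\le\frac{C\omega\sigma}{(\sigma+D)^2},\qquad
|\partial_t^2p(z)|\le\frac{C\omega\sigma}{(\sigma+D)^4},
\]
the last for $|t|\le(\sigma+D)/48$. Use Taylor's formula for these $t$, and
$p(z)\ge0$ for the others. This gives $p(\sigma)-p(z)\le R(z)$ with
\[
R(z)=C\omega\sigma\left[\frac1{(\sigma+D)^2}-\frac1{(\sigma+D)^2+t^2}\right].
\]
Derivatives of order $k$ of the bracket are $O((\sigma+D)^{-2-k})$, so
$|\Delta R|\le C\omega/(\sigma+D)^3$. By Lemma~\ref{L}, the term is controlled
by $C\omega/(\sigma+D)^3$, whose integral over $(b,\infty)$ is at most
$C\omega/(b+D)^2$.

By $\sum1/\eta<\infty$ and the convergence conditions in (N), the sum $V$ of
all the controls is integrable on $(b,\infty)$ for each $b>0$. So
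(\ref{loop}) holds with $K''=V$, and Theorem~\ref{T1} applies.

\paragraph{Part (ii).}
Here we do not translate $\beta_0$. If $c$ lies below all ground energies,
each $e^{cz}Z_a(z)$ is bounded in $\HH_\beta$. This gives bounded type.

Let $Z=\prod_aZ_a$ and $K=\ln Z$. Only finitely many near points have
$\beta<\xi\le2\beta$. Consider one with $\xi>2\beta$ and total multiplicity
$\nu$. Then $Z$ vanishes to order at least $\nu/N$ at $\xi\pm i\eta$, and the
circle $\gamma$ of radius $2\eta$ about $\xi$ lies in $\HH_\beta$. Jensen's
formula gives
\begin{equation}\label{jensen}
\frac{2\nu}N\ln2\le\av{\ln|Z|}-K(\xi)\le\av{K(\sigma)}-K(\xi)
\le2\eta\,K''([\xi-2\eta,\xi+2\eta]).
\end{equation}
Divide by $\eta$ and sum over a separated family. The sum is finite because
$K''((\beta,\infty))<\infty$. \qed

\section{Applications of the criteria}\label{applications}

\subsection{Elementary noise laws}

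Suppose that each $f_a$ is positive on $(0,\infty)$ and is a quotient of
finite sums of terms $c\beta^\alpha e^{-\lambda\beta}$, with real $c$,
$\alpha$ and $\lambda$. Such sums are of bounded type in $\HH$. In the sector
$|t|\le\sigma/4$, one term dominates as $z\to\infty$, and one power of $z$
dominates as $z\to0$. There are therefore finitely many near points. By
Theorem~\ref{T3}, every such channel is realizable at all temperatures, and
its mutual information is given by (\ref{mutual}).

The examples of \cite{PESK} need no theorem. For the biased binary symmetric
channel with flip probability $\delta=1/(1+e^\beta)$, take
$Z_{xy}=P(x)e^{-\beta(1-xy)/2}$ and $Z=1+e^{-\beta}$, where $x,y=\pm1$. The
Gaussian transition density has the form (\ref{realizable}) with
$Z_{xy}=e^{-\beta(y-x)^2/2}$ and $Z_0=\sqrt{2\pi/\beta}$.

\subsection{Perturbed binary symmetric channel}\label{perturbed}

For $s>0$ and $0<\tau\le1$, let the flip probability satisfy
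\[
f(\beta)=\frac{\delta}{1-\delta}
=c\,e^{-\beta}\prod_{k\ge1}
\left[1+\frac{\tau2^{-k}}{(\beta-k^2)^2+k^{2s}}\right],
\]
with $c$ chosen so that $\delta(0)=1/2$. The function $\ln f+\beta$ and each
of its derivatives is $O(\tau)$, uniformly in $\beta$. For small $\tau$, the
flip probability is analytic and decreases strictly from $1/2$ to $0$.

Fix an input law that gives both symbols positive probability. If $f=Z_1/Z_0$,
then $\delta=Z_1/(Z_0+Z_1)$ and $1-\delta=Z_0/(Z_0+Z_1)$. Conversely, for each
of the three energies (\ref{three}), $f$ is a constant times a ratio of two
Boltzmann factors. So each of the three is realizable exactly when $f$ is.

The product is a quotient of entire functions of order at most $1/2$. After
multiplication by $e^{-Mz^{3/4}}$ these are bounded in $\HH$, so $f$ is of
bounded type. Its poles are $k^2\pm ik^s$, and its zeros are
$k^2\pm i(k^{2s}+\tau2^{-k})^{1/2}$. For $s>1$ the sum $\sum1/\eta$
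converges. For $s\le1$ the poles in the upper half-plane with $k>4$ form a
separated family of near points, and the sum diverges. Theorem~\ref{T3} gives
a sharp threshold, independent of $\tau$:
\begin{itemize}
\item If $s>1$, all three energies are realizable at all temperatures.
\item If $s\le1$, none of them is realizable on any half-line
$(\beta_0,\infty)$.
\end{itemize}

\subsection{The heat cost of a narrow feature}

Consider a single Boltzmann factor with a bump of width $\eta$,
\[
f(\beta)=\frac12\left[1+\frac{\tau\eta^2}{(\beta-\xi)^2+\eta^2}\right],
\qquad0<\tau\le1,
\]
and let $\eta\le\beta\le\xi-2\eta$. In any realization on $(0,\infty)$, the
function $Z_0$ vanishes at $\xi\pm i\eta$. The argument of (\ref{jensen}),
applied to $Z_0$, gives $Q(\beta)\ge(\ln2)/\eta$.

On the other hand, $f$ is a quotient of two quadratics, so Lemma~\ref{L}
gives $\Lambda(0)\le28\pi/\eta$. By (\ref{heat}), some realization has
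$Q(\beta)\le C/\eta$. The least possible heat is therefore of exact order
$1/\eta$, however small the height $\tau$ of the bump.

\subsection{Near points that are not separated}\label{strings}

Let $\Delta_k=k^{-2}$, $\xi_k=e^k$ and
\[
f(\beta)=\prod_{k\ge1}\frac{1+e^{-\Delta_k(\beta-\xi_k)}}{1+e^{\Delta_k\xi_k}} .
\]
This is the partition function of independent two-level systems with summable
gaps, so it is realizable with $Z_0=1$. Its zeros are
$\xi_k+i(2n+1)\pi/\Delta_k$, $n\in\mathbb Z$. For large $k$, the $k$th string
contributes asymptotically $(\Delta_k/2\pi)\ln(\Delta_k\xi_k)\sim1/(2\pi k)$
to the sum of $1/\eta$ over near points, and that sum diverges. Many zeros
can thus share the same hidden heat. Theorems~\ref{T1} and~\ref{T2} account
for this sharing, while the sum in Theorem~\ref{T3} does not.

\end{document}
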